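\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\theoremstyle{definition}
\newtheorem{subsec}[equation]{}
\newtheorem{defn}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{notn}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newcommand{\supsect}[2]{\begin{center}\textbf{#1.\ \ #2}\end{center}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Sa}{\mathcal{S}_{\ast}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fZ}{\mathfrak{Z}}
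\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fVd}{\mathfrak{V}_{\bullet}}
\newcommand{\Wu}{W^{\bullet}}
\newcommand{\Uu}{U^{\bullet}}
\newcommand{\tR}{\widetilde{R}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\mapa}{\operatorname{map}_{\ast}}
\newcommand{\Stem}{\mathsf{Stem}}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Nat}{Nat}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\Ker}{Ker}
\begin{document}

\title{Postnikov Stems and Truncated Mapping Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 55T15; \ secondary: 55S45, 55U35, 18N60}
\keywords{Unstable Adams spectral sequence, mapping algebra, truncation,
Postnikov stem, cosimplicial resolution}

\begin{abstract}
Baues, Blanc, and Chorny showed that the $E_r$-term of the unstable Adams
spectral sequence is determined by $(r-2)$-truncated mapping algebras. We give a
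short proof, by means of a formula for the $E_r$-term in which no resolution
appears. The formula holds for every commutative ring, every pointed space, and
every homotopy functor.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a commutative ring, and let $Y$ and $Z$ be pointed spaces. The unstable
$R$-Adams spectral sequence for $\mapa(Z,Y)$ (cf.\ \cite{BKbook,BKring}) is the
homotopy spectral sequence of the cosimplicial space $T\Wu$, where
$T=\mapa(Z,-)$ and $Y\to\Wu$ is a resolution by generalized Eilenberg-Mac~Lane
spaces over $R$ ($R$-GEMs). Its $E_2$-term depends on $Y$ only through the sets
$[Y,A]$, for $A$ an $R$-GEM, and the primary operations between them.

The \emph{mapping algebra} $\fM Y$ refines these data: it is the functor
$A\mapsto\mapa(Y,A)$ on a category $\Theta$ of $R$-GEMs. Taking $n$-th Postnikov
sections of all mapping spaces gives the \emph{truncated} mapping algebra
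$P^n\fM Y$, a functor on the truncated category $P^n\Theta$. Baues, Blanc, and
Chorny proved that each Postnikov stage accounts for one more term of the
spectral sequence:

\begin{thma}[{\cite[Theorems C and 4.13]{BBC}}]
Let $R$ be $\mathbb{F}_p$ or $\mathbb{Q}$, and let $Y$ be $R$-good. Any simplicial
resolution $\fVd$ of $\fM Y$ determines the unstable Adams spectral sequence for
$\mapa(Z,Y)$. For every $r\geq2$, the $E_r$-term is determined by $P^{r-2}\fVd$,
up to $E^2$-equivalence, and it depends on $Y$ only through $P^{r-2}\fM Y$.
\end{thma}

In their terminology, the functor $\mapa(Z,-)$ is \emph{level}. Their proof uses
a realization theorem for mapping algebras, resolution model categories, the
inductive construction of ``sequential realizations'', and the description of
the differentials as higher cohomology operations in \cite{BBS}. Our purpose is to
give a short proof which needs none of these.

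\begin{mysubsection}{Windows and truncations}\label{sidea}
Write $X[a,b]$ for the \emph{window} of a pointed space $X$ which retains the
homotopy groups in degrees $a,\dotsc,b$. The proof has three steps:
\begin{enumerate}
\item If $b-a\leq n$, the mapping spaces between such windows are $n$-truncated.
So for \emph{any} functor $T$, the functor $A\mapsto T(A)[a,b]$ descends to a
functor $T_{a,b}$ on $P^n\Theta$.
\item A resolution $\Wu$ of $Y$ exhibits $P^n\fM Y$ as a colimit of corepresentable
functors on $P^n\Theta$. By the Yoneda Lemma, $\Tot(T\Wu[a,b])$ is therefore the
space $\Nat(P^n\fM Y,T_{a,b})$ of natural transformations.
\item The $E_{n+2}$-term of any cosimplicial pointed space is the image of a map
between the homotopy groups of two such totalized windows. This follows from two
connectivity estimates.
\end{enumerate}
\end{mysubsection}

\begin{remark}\label{rcredit}
Mapping algebras are due to Baues and Blanc \cite{BBobs}. So are \emph{stems}
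(systems of windows), and the theorem that the $E_r$-term for a (co)simplicial
space depends only on its $(r-2)$-stem \cite{BBstem}. Blanc and Meadows give an
$\infty$-categorical form of that theorem in \cite{BM}, and Blanc and Ghosh prove
a stable analogue of Theorem A in \cite{BG}. In \cite[\S4.B]{BBC}, stems are set
aside in the Adams case, for want of a link between maps out of spheres and maps
into Eilenberg-Mac~Lane spaces. Step (1) supplies this link, and it is the main
point of this paper.

Step (3) is a form of Deligne's d\'ecalage. The comparison of the Tot and Postnikov
spectral sequences is proved by Antieau \cite[\S4]{An} for cosimplicial spaces, and
by Levine \cite[Proposition 6.3]{Le} for spectra. We claim no novelty for it, but
give a direct proof of the form we need. Filtering a homotopy theory by means of
functors on the truncations of a category such as $\Theta$ is the basis of the
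synthetic deformations of Balderrama and Pstr\k{a}gowski (see \cite[\S9.5]{BP1} and
\cite[\S1.2]{BP2}). Step (2) is in that spirit, though we use none of their results.
\end{remark}

\begin{mysubsection}{Outline}
Section \ref{cmap} recalls mapping algebras and their resolutions. Steps (1) and (2)
are carried out in Section \ref{cstem}, and step (3) in Section \ref{css}. In
Section \ref{cmain} we combine them to obtain:

\begin{thmb}
Let $R$ be any commutative ring, $Y\to\Wu$ a resolution of any pointed space, and
$T$ any functor from $\Theta$ to pointed spaces. For $n\geq0$ and $t\geq s\geq0$,
the term $E_{n+2}^{s,t}(T\Wu)$ is naturally isomorphic to the image of
\[
\pi_{t-s}\Nat(P^n\fM Y,\,T_{t,t+n})~\longrightarrow~
\pi_{t-s}\Nat(P^n\fM Y,\,T_{t-n,t})~.
\]
\end{thmb}

\noindent See Theorem \ref{tmain}, which also identifies $d_2,\dotsc,d_{n+1}$, and
shows that for $T=\mapa(Z,-)$ the space $Z$ enters only through $P^n\fM Z$.
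Theorem A follows, with no hypothesis on $R$ or $Y$. We do not discuss the covariant
examples of \cite[\S4.A]{BBC}.
\end{mysubsection}

\begin{notn}\label{snot}
We work in the $\infty$-categories $\Ss$ of spaces and $\Sa$ of pointed spaces, so
all limits, colimits, and fibers are meant in the homotopy sense. A homotopy functor
of pointed spaces induces a functor on $\Sa$.

Let $P^kX$ be the $k$-th Postnikov section of $X$, with $P^\infty X=X$ and
$P^kX=\ast$ for $k<0$. For $X$ pointed and $a-1\leq b\leq\infty$ we set
\[
X[a,b]~:=~\fib(P^bX\to P^{a-1}X)~.
\]
This space is $(a-1)$-connected and $b$-truncated. There are natural maps
$X[a,b]\to X[a',b']$ for $a\geq a'$ and $b\geq b'$, and natural fiber sequences
\begin{equation}\label{eqfib}
X[c,b]~\to~X[a,b]~\to~X[a,c-1]\qquad(a\leq c\leq b+1).
\end{equation}
Windows of (co)simplicial spaces are formed levelwise.

As usual, $(-1)$-connected means nonempty and $(-1)$-truncated means empty or
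contractible. For $k<-1$, every space is $k$-connected, and $k$-truncated means
contractible. By \emph{the fibers} of a map we mean those over all points of the
target. We use the following elementary facts, which are valid also for $i=0$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item A pointed map is surjective on $\pi_i$ if its fibers are $(i-1)$-connected or
$(i-2)$-truncated. It is injective on $\pi_i$ if its fibers are $i$-connected or
$(i-1)$-truncated.
\item In a fiber sequence $F\to E\to B$, the map $\pi_iF\to\pi_iE$ is surjective if
$\pi_iB=0$, and injective if $\pi_{i+1}B=0$.
\item If $N$ is $k$-truncated, the space of extensions of a map
$\partial\Delta^m\to N$ to $\Delta^m$ is $(k-m)$-truncated.
\end{enumerate}
\end{notn}

\section{Mapping algebras and resolutions}\label{cmap}

We begin by recalling the objects in Theorem A, in homotopy invariant form.

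\begin{mysubsection}{Truncated categories}\label{strunc}
For an $\infty$-category $\C$ and $n\geq0$, let $P^n\C$ be its homotopy
$(n+1)$-category, and let $P^\infty\C:=\C$. The functor $\C\to P^n\C$ is the
identity on objects and induces the $n$-th Postnikov section on each mapping space.
If all mapping spaces of $\D$ are $n$-truncated, the restriction
\begin{equation}\label{equniv}
\Fun(P^n\C,\D)~\longrightarrow~\Fun(\C,\D)
\end{equation}
is an equivalence (see \cite[Propositions 2.3.4.12 and 2.3.4.18]{Lu} and
\cite[Theorem 2.15]{SY}). From the description of the mapping spaces we see that
$P^n$ commutes with opposites and finite products of categories, and that finite
products in $\C$ remain products in $P^n\C$.
\end{mysubsection}

\begin{defn}\label{dmap}
Fix a commutative ring $R$ and a small full subcategory $\Theta\subset\Sa$, closed
under finite products, whose objects are $R$-GEMs (that is, underlying spaces of
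simplicial $R$-modules).

For $0\leq n\leq\infty$, an \emph{$n$-truncated mapping algebra} is a functor
$\fX:P^n\Theta\to\Ss$ which preserves finite products and has $n$-truncated values
$\fX\{A\}$. For $n=\infty$ we speak simply of a \emph{mapping algebra}. By
\eqref{equniv}, a mapping algebra $\fX$ yields an $n$-truncated one $P^n\fX$. Since
each $A\in\Theta$ is a group object, $\fX\{A\}$ is a group object in $\Ss$,
naturally in $\fX$. We point it by its unit.

For $Y\in\Sa$, let $\fM Y\{A\}:=\mapa(Y,A)$. Thus $P^n\fM Y$ is the restriction to
$P^n\Theta$ of the functor on $P^n\Sa$ corepresented by $Y$. It is called
\emph{free} if $Y\in\Theta$. Writing $\Nat$ for the mapping spaces of
$\Fun(P^n\Theta,\Ss)$, the Yoneda Lemma gives a natural equivalence
\begin{equation}\label{eqyon}
\Nat(P^n\fM A,\,F)~\simeq~F(A)\qquad(A\in P^n\Theta,\ \ F:P^n\Theta\to\Ss).
\end{equation}
\end{defn}

\begin{defn}\label{dres}
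A map of simplicial group objects in $\Ss$ is an \emph{$E^2$-equivalence} if it
induces an isomorphism on $\pi_s\pi_j$ for all $s,j\geq0$. A map of simplicial
$n$-truncated mapping algebras is an $E^2$-equivalence if it is one at each
$A\in\Theta$. A \emph{resolution} of $\fX$ is an $E^2$-equivalence $\fVd\to\fX$ to
the constant simplicial object. It is \emph{free} if each $\fV_s$ is free.

A \emph{resolution} of a pointed space $Y$ is a coaugmented cosimplicial space
$Y\to\Wu$, with each $W^s$ in $\Theta$, such that $\fM\Wu\to\fM Y$ is a resolution.
\end{defn}

\begin{lemma}\label{lres}
If $f$ is an $E^2$-equivalence of simplicial group objects in $\Ss$, so is each
window $f[a,b]$, and the geometric realization $|f|$ is an equivalence. In
particular, $P^n$ preserves resolutions, and any resolution $\fVd\to\fX$ of
$n$-truncated mapping algebras induces an equivalence $|\fVd|\simeq\fX$ in
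$\Fun(P^n\Theta,\Ss)$.
\end{lemma}

\begin{proof}
Windows preserve finite products, hence group objects, and they either retain or
kill each $\pi_j$. This gives the first claim. A simplicial group object $G_\bullet$
is modelled by a bisimplicial group, so it has a natural first quadrant spectral
sequence $\pi_s\pi_jG_\bullet\Rightarrow\pi_{s+j}|G_\bullet|$, by \cite{Qu}. Thus
$|f|$ is a map of group objects inducing an isomorphism on all homotopy groups.
Finally, colimits of functors are computed objectwise.
\end{proof}

\begin{example}\label{egbk}
Let $\tR Y:=(R\otimes Y)/(R\otimes\ast)$ be the free simplicial $R$-module monad on
pointed simplicial sets. The unstable Adams spectral sequence is defined using the
cosimplicial space $W^s:=\tR^{s+1}Y$. For a simplicial $R$-module $A$ we have
$\mapa(\Wu,A)=\operatorname{map}_R(\tR\Wu,A)$, and the multiplication of the monad
gives $\tR Y\to\tR\Wu$ an extra codegeneracy. Hence $\mapa(\Wu,A)\to\mapa(Y,A)$ is
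an $E^2$-equivalence.

So $Y\to\Wu$ is a resolution as soon as $\Theta$ contains its terms. This holds if
$\Theta$ consists of all simplicial $R$-modules of cardinality $<\lambda$, for an
uncountable cardinal $\lambda$ larger than the cardinalities of $R$ and $Y$.
\end{example}

\begin{remark}\label{rstrict}
The category $\Theta$ of Example \ref{egbk} is that used in \cite[\S2.B]{BBC}, where
mapping algebras are strict simplicial functors on $\Theta$, or on a larger
``Stover'' category. By restricting to $\Theta$ and passing to $\infty$-categories,
the strict and weak mapping algebras of that paper, their truncations, and their
resolutions give objects as above, and objectwise weak equivalences become
equivalences. Whatever is determined by our objects is thus determined by theirs.
\end{remark}

\section{Factoring stems through truncations}\label{cstem}

Fix $0\leq n\leq\infty$. We use the following variant of the stems of \cite{BBstem}.

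\begin{defn}
Let $I_n$ be the poset of pairs of integers $(a,b)$ with $a-1\leq b\leq a+n$, having
an arrow $(a,b)\to(a',b')$ whenever $a\geq a'$ and $b\geq b'$. An \emph{$n$-stem} is
a functor $Q:I_n\to\Sa$ such that each $Q(a,b)$ is $(a-1)$-connected and
$b$-truncated. These form a full subcategory $\Stem_n$ of $\Fun(I_n,\Sa)$. The
windows $X[a,b]$ define the \emph{Postnikov $n$-stem} functor $\Sa\to\Stem_n$.
\end{defn}

\begin{lemma}\label{lstem}
For any functor $T:\C\to\Sa$, the composite $\C\to\Sa\to\Stem_n$ factors through
$P^n\C$, uniquely up to contractible choice and naturally in $T$.
\end{lemma}

\begin{proof}
By \eqref{equniv}, it suffices to show that the mapping spaces of $\Stem_n$ are
$n$-truncated. The space of maps $Q\to Q'$ is a limit of the spaces
$\mapa(Q(a,b),Q'(a',b'))$, indexed by the arrows $(a,b)\to(a',b')$ of $I_n$. Now
$Q(a,b)$ is built from its basepoint by attaching cells of dimension $\geq a$, and
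$Q'(a',b')$ is $b'$-truncated. By \S\ref{snot}(iii) and induction over the skeleta,
the mapping space is $(b'-a)$-truncated, and $b'-a\leq b-a\leq n$. Limits of
$n$-truncated spaces are $n$-truncated.
\end{proof}

\begin{defn}\label{dder}
Given $T:\Theta\to\Sa$, Lemma \ref{lstem} provides functors
$T_{a,b}:P^n\Theta\to\Sa$, natural in $(a,b)\in I_n$, with $T_{a,b}(A)=T(A)[a,b]$.
For an $n$-truncated mapping algebra $\fX$ we set
\[
D_{a,b}\fX~:=~\Nat(\fX,\,T_{a,b})~,
\]
pointed by the basepoints of $T_{a,b}$. For $b-a\leq n$, the fiber sequence
\eqref{eqfib} is the image of a square in $I_n$, with fourth corner $(c,c-1)$. It
therefore induces a fiber sequence $D_{c,b}\fX\to D_{a,b}\fX\to D_{a,c-1}\fX$.
\end{defn}

\begin{prop}\label{ptot}
For any resolution $\fVd\to\fX$ of $n$-truncated mapping algebras, and any
resolution $Y\to\Wu$, there are equivalences
\[
D_{a,b}\fX~\simeq~\Tot D_{a,b}\fVd\qquad\text{and}\qquad
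D_{a,b}P^n\fM Y~\simeq~\Tot(T\Wu[a,b])~,
\]
natural in the resolution, in $T$, and in $(a,b)\in I_n$.
\end{prop}

\begin{proof}
By Lemma \ref{lres} we have $\fX\simeq|\fVd|$, and $\Nat(-,T_{a,b})$ takes colimits
to limits. This gives the first equivalence. For the second, apply the first to the
resolution $P^n\fM\Wu\to P^n\fM Y$ and use \eqref{eqyon}.
\end{proof}

So far $T$ has been regarded as given. When it is a mapping space functor, the same
argument shows that it may be truncated too.

\begin{prop}\label{psource}
Let $T=\mapa(Z,-)$, where $Z$ has a resolution $Z\to\Uu$. Then the diagram of
functors $T_{a,b}$, for $(a,b)\in I_n$, is determined functorially by $P^n\fM Z$.
\end{prop}

\begin{proof}
Lemma \ref{lstem}, applied to $\mapa:\Sa\op\times\Theta\to\Sa$, yields functors
$G_{a,b}:(P^n\Sa)\op\times P^n\Theta\to\Sa$ with $G_{a,b}(Z,-)=T_{a,b}$. For any
$\fZ:P^n\Theta\to\Ss$, form the coend
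\[
\fZ_{a,b}(A)~:=~\int^{U\in P^n\Theta}\fZ\{U\}_+\wedge G_{a,b}(U,A)~.
\]
The functoriality of $G_{a,b}$ in its first variable gives a map
$(P^n\fM Z)_{a,b}(A)\to G_{a,b}(Z,A)$, natural in $Z$, $A$, and $(a,b)$. It is an
equivalence for $Z\in\Theta$, by the Yoneda Lemma. Both sides take $Z\to\Uu$ to a
colimit diagram. For the left side this holds because
$|P^n\fM\Uu|\simeq P^n\fM Z$ and coends preserve colimits. For the right side it
is Lemma \ref{lres}, applied to the windows of $\mapa(\Uu,A)\to\mapa(Z,A)$. Hence
$T_{a,b}\simeq(P^n\fM Z)_{a,b}$.
\end{proof}

\section{The homotopy spectral sequence}\label{css}

In this section $X$ is an arbitrary cosimplicial pointed space.

\supsect{\ref{css}.A}{Partial totalizations}

\begin{mysubsection}{The Tot tower}\label{stot}
Let $\Tot_mX$ be the limit of $X$ over $\Delta_{\leq m}$, with $\Tot_\infty=\Tot$ and
$\Tot_mX=\ast$ for $m<0$. For $u\leq v\leq\infty$, write
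\[
\Tot_{[u,v]}X~:=~\fib(\Tot_vX\to\Tot_{u-1}X)~.
\]
We need two standard descriptions of the tower, for $0\leq m<\infty$:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $\Tot_mX$ is naturally the limit of the diagram $S\mapsto X^{|S|-1}$ on the
poset of nonempty subsets $S$ of $\{0,\dotsc,m\}$ (see \cite[Lemma 2.9]{Si}).
\item Each fiber of $\Tot_mX\to\Tot_{m-1}X$ is the space of extensions to $\Delta^m$
of a map $\partial\Delta^m\to N$. Here $N$ is a fiber of the map from $X^m$ to its
matching space, which is a limit of spaces $X^j$ with $j<m$. Over the basepoint, we
have $\pi_{t-m}\Tot_{[m,m]}X\cong\pi_tX^m\cap\bigcap_j\Ker s^j$ for $t\geq m$ (see
\cite[X, \S6]{BKbook} and \cite[VIII, \S1]{GJ}).
\end{enumerate}
\end{mysubsection}

\begin{lemma}\label{lconn}
Let $u\leq v\leq\infty$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item If each $X^m$ is $k$-truncated, the fibers of $\Tot_vX\to\Tot_{u-1}X$ are
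$(k-u)$-truncated.
\item If $v<\infty$ and $f:X\to X'$ has $k$-connected fibers in each cosimplicial
degree, the fibers of $\Tot_vf$ and of $\Tot_{[u,v]}f$ are $(k-v)$-connected.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) In \S\ref{stot}(ii) the space $N$ is $k$-truncated, so $\Tot_mX\to\Tot_{m-1}X$
has $(k-m)$-truncated fibers by \S\ref{snot}(iii). Compose these maps for $m\geq u$,
passing to the limit if $v=\infty$.

(b) By \S\ref{stot}(i), a fiber of $\Tot_vf$ is a limit of $k$-connected spaces over
a poset with $v$-dimensional nerve. It is thus the space of sections of a fibration
with $k$-connected fibers over a $v$-dimensional complex, which is
$(k-v)$-connected. A fiber of $\Tot_{[u,v]}f$ is a fiber of a map from such a space
to a fiber of $\Tot_{u-1}f$. The latter is $(k-v+1)$-connected, and the claim follows.
\end{proof}

Now put $L(u,v;a,b):=\Tot_{[u,v]}(X[a,b])$. This is functorial with respect to
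decreasing any of the four indices. For finite indices, a partial totalization of
$X$ is joined to the full totalization of a window by the zigzag
\begin{equation}\label{eqzig}
\Tot_{[u,v]}X\xleftarrow{\alpha}L(u,v;a,\infty)\xrightarrow{\beta}L(u,v;a,b)
\xleftarrow{\gamma}L(u,\infty;a,b)\xrightarrow{\delta}\Tot(X[a,b]).
\end{equation}

\begin{lemma}\label{lzig}
Let $i\geq0$. The four maps of \eqref{eqzig} are
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item surjective on $\pi_i$, if $a=u+i$ and $b=v+i-1$;
\item injective on $\pi_i$, if $a=u+i+1$ and $b=v+i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma \ref{lconn} shows that:
\begin{itemize}
\item $\alpha$ is the fiber inclusion of a map to $\Tot_{[u,v]}P^{a-1}X$, which is
$(a-u-1)$-truncated;
\item $\beta$ has $(b-v)$-connected fibers;
\item $\gamma$ has $(b-v-1)$-truncated fibers, being a base change of
$\Tot(X[a,b])\to\Tot_v(X[a,b])$;
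\item $\delta$ is the fiber inclusion of a map to $\Tot_{u-1}(X[a,b])$, which is
$(a-u)$-connected.
\end{itemize}
These four numbers are $i-1$, $i-1$, $i-2$, $i$ in case (a), and $i$, $i$, $i-1$,
$i+1$ in case (b). Now apply \S\ref{snot}(i)--(ii).
\end{proof}

\supsect{\ref{css}.B}{The terms and differentials}

\begin{mysubsection}{The spectral sequence}\label{sss}
Let $t\geq s\geq0$ and $i:=t-s$. Recall from \cite[IX, \S4 and X, \S6]{BKbook} that
$E_1^{s,t}=\pi_i\Tot_{[s,s]}X$. The term $E_r^{s,t}$ consists of those elements of
$E_1^{s,t}$ whose image in $\pi_i\Tot_sX$ lifts to $\pi_i\Tot_{s+r-1}X$, modulo the
action of the kernel of $\pi_{i+1}\Tot_{s-1}X\to\pi_{i+1}\Tot_{s-r}X$. The elements
in question are those coming from $\pi_i\Tot_{[s,s+r-1]}X$, and the kernel is the
image of $\pi_{i+1}\Tot_{[s-r+1,s-1]}X$. Thus for $r\geq2$
\begin{equation}\label{eqer}
E_r^{s,t}~=~\Image\bigl(\pi_i\Tot_{[s,s+r-1]}X\to\pi_i\Tot_{[s-r+1,s]}X\bigr)~.
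\end{equation}
This is a group for $i>0$, and a pointed set for $i=0$. For $i>0$, the differential
$d_r$ is induced by the connecting map
$\partial:\pi_i\Tot_{[s,s+r-1]}X\to E_1^{s+r,t+r-1}$.

By \S\ref{stot}(ii), we may identify $E_1^{s,t}$ with $\pi_iL(s,s;a,b)$ whenever
$a\leq t\leq b$.
\end{mysubsection}

\begin{prop}\label{pdec}
Let $r\geq2$, $t\geq s\geq0$, and $i=t-s$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item There is a natural isomorphism
\[
\varphi:E_r^{s,t}~\xrightarrow{\ \cong\ }~
\Image\bigl(\pi_i\Tot(X[t,t+r-2])\to\pi_i\Tot(X[t-r+2,t])\bigr)~.
\]
If $x\in E_r^{s,t}$ is represented by $y\in E_1^{s,t}=\pi_iL(s,s;t,t)$, then
$\varphi(x)$ is the only element of $\pi_i\Tot(X[t-r+2,t])$ having the same image as
$y$ in $\pi_i\Tot_s(X[t-r+2,t])$.
\item Let $i>0$ and $t':=t+r-1$. Under $\varphi$, the differential $d_r$ is induced by
\[
\pi_i\Tot(X[t,t'-1])~\xrightarrow{\ \partial\ }~\pi_{i-1}\Tot(X[t',t'])
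~\longrightarrow~\pi_{i-1}\Tot(X[t+1,t'])~,
\]
where $\partial$ is the connecting map for $X[t',t']\to X[t,t']\to X[t,t'-1]$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Consider the two zigzags \eqref{eqzig} with indices $(u,v;a,b)$ equal to
\[
(s,\,s+r-1;\ t,\,t+r-2)\qquad\text{and}\qquad(s-r+1,\,s;\ t-r+2,\,t)~.
\]
The first maps to the second, so applying $\pi_i$ gives a commutative ladder. By
Lemma \ref{lzig}, the maps in its upper row are surjective and those in its lower row
are injective. In each of the four squares, the images of the two vertical maps are
therefore isomorphic. The leftmost image is $E_r^{s,t}$, by \eqref{eqer}, and the
rightmost is the one in the statement. This defines $\varphi$.

Viewed in $\pi_iL(s,s;t,\infty)$, the class $y$ maps compatibly to the first three
terms of the lower row. By injectivity, its images there are the elements
corresponding to $x$. So $y$ and $\varphi(x)$ agree in $\pi_i\Tot_s(X[t-r+2,t])$.
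This determines $\varphi(x)$, since the map from $\Tot$ to $\Tot_s$ of this window has
$(i-1)$-truncated fibers, by Lemma \ref{lconn}(a).

(b) Put $s':=s+r$. Any class in $\pi_i\Tot(X[t,t'-1])$ has the form $\delta\eta$ for
some $\eta\in\pi_iL(s,\infty;t,t'-1)$, and there is a
$\xi\in\pi_iL(s,s'-1;t,\infty)$ with $\beta\xi=\gamma\eta$. Then $\alpha\xi$
represents the class $x\in E_r^{s,t}$ for which $\varphi(x)$ is the image of
$\delta\eta$. Consider the square
\[
\xymatrix@R=16pt{
L(s,s';t,t') \ar[r]\ar[d] & L(s,s'-1;t,t') \ar[d]\\
L(s,s';t,t'-1) \ar[r] & L(s,s'-1;t,t'-1)~.}
\]
Let $F=L(s',s';t,t')$, $G=L(s,s';t',t')$, and $\Phi$ be the fibers of the top, left,
and diagonal maps, respectively. The classes $\xi$ and $\eta$ map to the upper right
and lower left corners, and agree in the lower right corner. Their boundaries
$\partial\xi\in\pi_{i-1}F$ and $\partial\eta\in\pi_{i-1}G$ therefore agree in
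$\pi_{i-1}\Phi$.

The total fiber $L(s',s';t',t')$ maps to $F$ and to $G$, compatibly over $\Phi$. By
\S\ref{sss}, $\partial\xi$ comes from a class
$y\in\pi_{i-1}L(s',s';t',t')=E_1^{s',t'}$ representing $d_rx$. Moreover, there is a
fiber sequence $G\to\Phi\to L(s',s';t,t'-1)$, whose base is $(i-2)$-truncated by
Lemma \ref{lconn}(a). So $\pi_{i-1}G\to\pi_{i-1}\Phi$ is injective, and $\partial\eta$
must be the image of $y$. Thus $\partial\delta\eta$ and $y$ agree in
$\pi_{i-1}\Tot_{s'}(X[t+1,t'])$. By (a), the image of $\partial\delta\eta$ in
$\pi_{i-1}\Tot(X[t+1,t'])$ is $\varphi(d_rx)$.
\end{proof}

The description of $\varphi$ in (a) also shows that these isomorphisms are compatible
with the passage from $E_r$ to its subquotient $E_{r+1}$.

\section{Truncated derived functors}\label{cmain}

We can now prove the precise form of Theorem B.

\begin{thm}\label{tmain}
Let $R$ be any commutative ring, $\Theta$ as in \S\ref{dmap}, $T:\Theta\to\Sa$ any
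functor, and $Y\to\Wu$ a resolution. Let $0\leq n\leq\infty$ and $\fX:=P^n\fM Y$.
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For $2\leq r\leq n+2$ and $t\geq s\geq0$, there is a natural isomorphism
\[
E_r^{s,t}(T\Wu)~\cong~
\Image\bigl(\pi_{t-s}D_{t,t+r-2}\fX\to\pi_{t-s}D_{t-r+2,t}\fX\bigr)~.
\]
\item For $2\leq r\leq n+1$ and $t>s$, the differential $d_r$ on $E_r^{s,t}$ is induced
by the connecting map of the fiber sequence
\[
D_{t+r-1,t+r-1}\fX~\to~D_{t,t+r-1}\fX~\to~D_{t,t+r-2}\fX~.
\]
\item The diagram of spaces $D_{a,b}\fX$, for $(a,b)\in I_n$, may be computed as
$\Tot D_{a,b}\fVd$ from any resolution $\fVd$ of $\fX$.
\item If $T=\mapa(Z,-)$ and $Z$ has a resolution, this diagram is determined
functorially by $P^n\fM Z$ and $P^n\fM Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Apply Proposition \ref{pdec} to $X=T\Wu$. In the stated ranges, every window occurring
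there is indexed by an element of $I_n$. Proposition \ref{ptot} identifies the
totalizations of these windows, and the maps and fiber sequences between them, with
those of Definition \ref{dder}. This proves (a) and (b). Part (c) is the first
equivalence of Proposition \ref{ptot}, and (d) is Proposition \ref{psource}.
\end{proof}

\begin{proof}[Proof of Theorem A]
Take $T=\mapa(Z,-)$, with $\Theta$ and $\Wu$ as in Example \ref{egbk}, and let $\fVd$
be any resolution of $\fM Y$. By Theorem \ref{tmain}(a)--(c) with $n=\infty$, it
determines all terms and differentials of the spectral sequence from $E_2$ on.

Now let $n=r-2$. By Theorem \ref{tmain}(a), the $E_r$-term depends on $Y$ only through
$P^n\fM Y$, and by (b) so do $d_2,\dotsc,d_{r-1}$. By Lemma \ref{lres}, $P^n\fVd$ is a
resolution of $P^n\fM Y$, so by (c) they are computed from the spaces
\[
\Tot D_{a,b}P^n\fVd~\simeq~\Nat(|P^n\fVd|,\,T_{a,b})~.
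\]
By Lemma \ref{lres} again, these are unchanged if $P^n\fVd$ is replaced by any
$E^2$-equivalent simplicial $n$-truncated mapping algebra.
\end{proof}

\begin{remark}
The proof used nothing about $T$, so every homotopy functor on pointed spaces is level
with respect to resolutions by $R$-GEMs.

If $\fVd$ is a free resolution of $P^n\fM Y$, the Yoneda Lemma identifies it with a
cosimplicial object $\Uu$ of $P^n\Theta$, and $D_{a,b}\fVd\simeq T_{a,b}(\Uu)$. Thus one
may calculate by applying the windows of $T$ to any free truncated resolution, with no
need to realize it by a cosimplicial space. For $n=\infty$, $\Uu$ is itself a resolution
of $Y$, and $\Nat(\fVd,T)\simeq T\Uu$ is the relative derived functor of
\cite[\S3.B]{BBC}.
\end{remark}

\begin{remark}
The $n$-truncation gives the $E_{n+2}$-term, while the differential $d_{n+2}$ on that
term is obtained from the $(n+1)$-truncation. This is the range established in the proof
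of \cite[Theorem 4.13]{BBC}, and it is the sense in which we use the word ``level''. One
cannot expect more already for $n=0$: as is well known, $K(\mathbb{Z}/4,2)$ and
$K(\mathbb{Z}/8,2)$ have isomorphic mod $2$ cohomology as unstable algebras, but
different differentials $d_2$.
\end{remark}

\begin{thebibliography}{BBC}

\bibitem[An]{An}
B.~Antieau, ``\v{C}ech approximation to the Brown-Gersten spectral sequence'',
\emph{Homology, Homotopy Appl.} \textbf{13} (2011); arXiv:0912.3786.

\bibitem[BP1]{BP1}
W.~Balderrama \& P.~Pstr\k{a}gowski, ``Unstable synthetic deformations I: Malcev
theories'', preprint, 2026, arXiv:2601.08802.

\bibitem[BP2]{BP2}
W.~Balderrama \& P.~Pstr\k{a}gowski, ``Unstable synthetic deformations II:
Infinitesimal extensions'', preprint, 2026, arXiv:2601.08812.

\bibitem[BBS]{BBS}
S.~Basu, D.~Blanc, \& D.~Sen, ``Higher structure in the unstable Adams spectral
sequence'', arXiv:1709.00936.

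\bibitem[BB1]{BBstem}
H.-J.~Baues \& D.~Blanc, ``Stems and spectral sequences'',
\emph{Algebr. Geom. Topol.} \textbf{10} (2010); arXiv:1008.4266.

\bibitem[BB2]{BBobs}
H.-J.~Baues \& D.~Blanc, ``Comparing cohomology obstructions'',
\emph{J. Pure Appl. Algebra} \textbf{215} (2011), pp.~1420--1439.

\bibitem[BBC]{BBC}
H.-J.~Baues, D.~Blanc, \& B.~Chorny, ``Truncated derived functors and spectral
sequences'', arXiv:1210.7437.

\bibitem[BG]{BG}
D.~Blanc \& S.~Ghosh, ``Mapping algebras and the Adams spectral sequence'',
\emph{Homology, Homotopy Appl.} \textbf{23} (2021), pp.~219--242.

\bibitem[BM]{BM}
D.~Blanc \& N.J.~Meadows, ``Localization of $(\infty,1)$-categories and spectral
sequences'', arXiv:2204.13602.

\bibitem[BK1]{BKbook}
A.K.~Bousfield \& D.M.~Kan, \emph{Homotopy Limits, Completions and Localizations},
Lect. Notes Math. \textbf{304}, Springer, 1972.

\bibitem[BK2]{BKring}
A.K.~Bousfield \& D.M.~Kan, ``The homotopy spectral sequence of a space with
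coefficients in a ring'', \emph{Topology} \textbf{11} (1972), pp.~79--106.

\bibitem[GJ]{GJ}
P.G.~Goerss \& J.F.~Jardine, \emph{Simplicial Homotopy Theory}, Progress in Math.
\textbf{174}, Birkh\"auser, 1999.

\bibitem[Le]{Le}
M.~Levine, ``The Adams-Novikov spectral sequence and Voevodsky's slice tower'',
\emph{Geom. Topol.} \textbf{19} (2015), pp.~2691--2740.

\bibitem[Lu]{Lu}
J.~Lurie, \emph{Higher Topos Theory}, Ann. Math. Studies \textbf{170}, Princeton
University Press, 2009.

\bibitem[Q]{Qu}
D.G.~Quillen, ``Spectral sequences of a double semi-simplicial group'',
\emph{Topology} \textbf{5} (1966), pp.~155--157.

\bibitem[SY]{SY}
T.M.~Schlank \& L.~Yanovski, ``On $d$-categories and $d$-operads'',
\emph{Homology, Homotopy Appl.} \textbf{22} (2020); arXiv:1902.04061.

\bibitem[Si]{Si}
D.P.~Sinha, ``Operads and knot spaces'', \emph{J. Amer. Math. Soc.} \textbf{19}
(2006), pp.~461--486; arXiv:math/0407039.

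\end{thebibliography}

\end{document}
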